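\documentclass[reqno,11pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the local limit theorem\\ for determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nachmias and Peled identified the local limit, as $d\to\infty$, of the determinantal process defined by a signed adjacency matrix of a $C_4$-free $(d,k+1)$-bi-regular bipartite graph. We give a short, self-contained proof of their theorem, in both its annealed and quenched forms. The proof consists of an explicit lower bound on the probability of each local configuration. It also shows that balls of fixed radius converge in total variation at rate $O(1/d)$, an order which in general cannot be improved.
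\end{abstract}

\section{Introduction}

A signed adjacency matrix of a bipartite graph $G=(V,U,E)$ defines, through its row space, a determinantal random subset $\cT$ of $U$. Uniform spanning trees and Kalai's hypertrees both arise in this way. Nachmias and Peled \cite{NPeled} proved that when $G$ is $C_4$-free and $(d,k+1)$-bi-regular with $d\to\infty$, the subgraph induced by $V\cup\cT$ converges locally to a random tree $\T_k$ that depends only on $k$.

Their proof bounds the probability of each ball from \emph{above}. It first removes part of the spectrum and an exceptional subset of $U$, and shows that balls are tight and are trees. It then excludes elements from $\cT$ one at a time, each time applying a determinantal Nash-Williams inequality to the conditioned process.

We bound the probability of each ball from \emph{below}. Lower bounds whose sum tends to $1$ force convergence, as in Scheff\'e's lemma, so tightness and acyclicity require no proof. Moreover, the probability of a ball is a single determinant, and it factors into two terms. Positive semi-definiteness bounds one of them by a number of matchings, and a trace bounds the other by the Poisson weight. The errors are controlled by the expected degrees, whose average is at most $k+1$ for reasons of rank. No conditioning, stochastic domination, negative correlation or exceptional set is involved.

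\subsection{Setup and main result}

Fix an integer $k\ge1$. Throughout, $G=(V,U,E)$ is a finite simple bipartite graph in which vertices of $V$ have degree $d$, vertices of $U$ have degree $k+1$, and two distinct vertices never have two common neighbors. The $V\times U$ matrix $B$ has entries $\pm1$, with arbitrary signs, at the edges of $G$, and zeros elsewhere. Let $P$ be the orthogonal projection of $\R^U$ onto the row space of $B$. The associated determinantal process (see \cite{Lyons}) is the random set $\cT\subset U$ whose law is characterized by
\begin{equation}\label{eq:marginal}
\P(S\subset\cT)=\det(P\res S)\qquad\text{for all }S\subset U\,,
\end{equation}
where $P\res S$ is the principal submatrix indexed by $S$. Let $G[\cT]$ be the subgraph induced by $V\cup\cT$, and let $\cB_\cT(v,r)$ be its ball of radius $r$ around $v$, viewed as a rooted graph up to isomorphism.

The limit $\T_k$, introduced by Linial and Peled \cite{LP}, is the family tree of a branching process with four types. It starts from an $\fa$-even root $\rho$, and particles reproduce independently as follows.
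\begin{center}
\begin{tabular}{ll}
parent & children\\ \hline
$\fa$-even & one $\fa$-odd and Poisson$(k)$ many $\fb$-odd\\
$\fb$-even & Poisson$(k)$ many $\fb$-odd\\
$\fa$-odd & $k$ of type $\fa$-even\\
$\fb$-odd & one $\fb$-even and $k-1$ of type $\fa$-even
\end{tabular}
\end{center}
We write $\cB_{\T_k}(\rho,r)$ for its ball of radius $r$, with the types forgotten. The following is the main result of \cite{NPeled}, together with its quenched version.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{NPeled}}]\label{thm:main}
Let $G_n,B_n,\cT_n$ be a sequence as above with $k$ fixed and $d(n)\to\infty$, and let $o_n$ be uniform in $V_n$ and independent of $\cT_n$. Then $(G_n[\cT_n],o_n)$ converges locally to $(\T_k,\rho)$, that is, $\cB_{\cT_n}(o_n,r)$ converges in distribution to $\cB_{\T_k}(\rho,r)$ for every $r$. Furthermore, for every $r$ and every finite rooted graph $T$,
\[
\frac{|\{v\in V_n:\cB_{\cT_n}(v,r)\cong T\}|}{|V_n|}\longrightarrow\P\big(\cB_{\T_k}(\rho,r)\cong T\big)\qquad\text{in probability.}
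\]
\end{theorem}

We deduce it from a statement about a single graph $G$. Let $Z_r$ be the number of vertices of even height in $\cB_{\T_k}(\rho,r)$. It is dominated by the size of finitely many generations of a Galton--Watson tree with offspring distribution $k(1+\mathrm{Poisson}(k))$, so $\E Z_r^2<\infty$.

\begin{theorem}\label{thm:rate}
Let $r\ge2$ be even, and let $o_1,\dots,o_q$ be uniform vertices of $V$, independent of each other and of $\cT$. The total variation distance between $(\cB_\cT(o_i,r))_{i\le q}$ and a $q$-tuple of independent copies of $\cB_{\T_k}(\rho,r)$ is at most
\[
\frac{10k^2q^2\,\E Z_r^2}{d}\,.
\]
\end{theorem}

\subsection{Examples and earlier proofs}

\paragraph{Uniform spanning trees.}
Here $k=1$ and $B$ is the oriented incidence matrix of a connected $d$-regular graph. The limit was found by Grimmett \cite{Grimmett} for complete graphs, and by Nachmias and Peres \cite{NPeres} in general. M\'esz\'aros and Peled \cite{MP} recently gave a short proof of this case, by coupling the tree with the $1$-out graph using Kostochka's bound on the number of spanning trees and Marton's lemma. They also construct such a coupling in the setting of Theorem~\ref{thm:main}, but there, as they point out, the local limit is an input to the argument.

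This example shows that the order $1/d$ in Theorem~\ref{thm:rate} is optimal. A given vertex is a leaf of the uniform spanning tree of $K_n$ with probability $(1-1/n)^{n-2}=e^{-1}(1+\frac3{2n}+O(n^{-2}))$, whereas the root of $\T_1$ has degree one with probability $e^{-1}$.

\paragraph{Hypertrees.}
When $B$ is the $k$-th boundary matrix of a simplex, $\cT$ is the determinantal measure on the hypertrees of Kalai \cite{Kalai}. Its local limit is due to M\'esz\'aros \cite{Meszaros}, who summed an inclusion--exclusion series, using that $P$ is then exactly a multiple of $B^TB$. Further examples can be found in \cite{NPeled}.

\medskip
Several of our ingredients come from these papers. The comparison of $P$ with $\frac1dB^TB$ by a second moment computation, and the use of a one-sided bound together with the total mass, are from \cite{NPeled}. Playing a pointwise lower bound against the rank, and averaging over a random copy of a tree, go back to \cite{NPeres}. The law of $\T_k$ and the passage from determinants to matchings are from \cite{Meszaros}. The new steps are Lemmas~\ref{lem:inclusion} and~\ref{lem:exclusion}. We prove everything we use, apart from standard linear algebra.

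\subsection{The distribution of $(\T_k,\rho)$}

Fix an even $r\ge2$. A rooted tree $T$ is {\bf valid} if it is finite, has height $r$, and each of its vertices of odd height has exactly $k$ children. The ball $\cB_{\T_k}(\rho,r)$ is almost surely valid. Let $V(T)$ and $U(T)$ be the sets of vertices of even and of odd height, and let $I(T)$ consist of the vertices of $V(T)$ of height less than $r$. Let $m(T)$ be the number of matchings of $T$ that saturate $I(T)\cup U(T)$, and let $\Aut(T)$ be the group of root preserving automorphisms.

\begin{lemma}[M\'esz\'aros \cite{Meszaros}]\label{lem:law}
For every valid tree $T$,
\begin{equation}\label{eq:p}
\P\big(\cB_{\T_k}(\rho,r)\cong T\big)=p(T):=\frac{e^{-k|I(T)|}\,(k!)^{|U(T)|}\,m(T)}{|\Aut(T)|}\,.
\end{equation}
\end{lemma}

\begin{proof}
Order the children of each vertex of $\T_k$ uniformly at random, and match every $\fa$-odd and every $\fb$-even vertex with its parent. Then each vertex is matched either with its parent, or with one child in a uniformly random position. Inside the ball, the possible assignments of types correspond in this way to the matchings that saturate all vertices of height less than $r$.

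Fix an ordering of $T$ and one of its $m(T)$ matchings. The probability of seeing this pair is a product over the vertices of height less than $r$. Suppose that $v\in I(T)$ has $c(v)$ children, of which $c'\in\{c(v),c(v)-1\}$ are not matched with $v$. In both cases $v$ contributes $e^{-k}k^{c'}/c(v)!$. Each of these $c'$ children contributes $1/k$, for the position of its partner, and a child matched with $v$ contributes $1$. The product is therefore $e^{-k|I(T)|}/\prod_{v\in I(T)}c(v)!$. The number of ordered trees isomorphic to $T$ is $(k!)^{|U(T)|}\prod_{v\in I(T)}c(v)!\,/\,|\Aut(T)|$, and \eqref{eq:p} follows.
\end{proof}

\subsection{A basic fact about determinantal probability measures}

Let $S\subset N\subset U$. For an $N\times N$ matrix $Y$, define the polynomial
\[
f_S(Y)=\sum_{S\subset A\subset N}(-1)^{|A\setminus S|}\det(Y\res A)\,.
\]
By \eqref{eq:marginal} and inclusion--exclusion,
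\begin{equation}\label{eq:exact}
\P(\cT\cap N=S)=f_S(P\res N)\,.
\end{equation}
By multilinearity, $f_S(Y)$ is the determinant of the matrix that agrees with $Y$ on the rows in $S$ and with $\id-Y$ on the other rows. If $\id-Y$ is invertible, multiplying this matrix on the right by $(\id-Y)^{-1}$ turns the rows outside $S$ into rows of the identity. Hence
\begin{equation}\label{eq:L}
f_S(Y)=\det(\id-Y)\,\det(L\res S)\,,\qquad\text{where } L=Y(\id-Y)^{-1}\,.
\end{equation}
This is the classical $L$-ensemble formula, see \cite{Macchi,BR}.

\section{Proofs}

We write $N(v)$ for the set of neighbors of $v$ in $G$, and $N(I)=\bigcup_{v\in I}N(v)$. The submatrix of $B$ with rows $W$ and columns $S$ is $B_{W,S}$, and $B_W=B_{W,U}$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. The symbol $\preceq$ denotes the positive semi-definite order. This order passes to principal submatrices, and $0\preceq Y\preceq Y'$ implies $\det Y\le\det Y'$.

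\subsection{Two estimates on the projection}

Let $Q=\frac1dB^TB$. For $v\in V$ and $I\subset V$ we set
\[
\eps(v)=\sum_{u\in N(v)}\|(P-Q)e_u\|^2\qquad\text{and}\qquad\eps(I)=\sum_{v\in I}\eps(v)\,,
\]
where $e_u$ is a standard basis vector. Up to an additive constant, $\eps(v)$ is the expected degree of $v$ in $G[\cT]$.

\begin{claim}\label{clm:degree}
For every $v\in V$,
\[
\sum_{u\in N(v)}P_{u,u}=k+1-\frac{k(k+1)}d+\eps(v)\,.
\]
Consequently, the average of $\eps(v)$ over $V$ is at most $k(k+1)/d$.
\end{claim}

\begin{proof}
We have $Q_{u,u}=(k+1)/d$. As $G$ is $C_4$-free, the column $Qe_u$ has exactly $(k+1)(d-1)$ other non-zero entries, each equal to $\pm1/d$. Thus $\|Qe_u\|^2=(k+1)(d+k)/d^2$. Since $PQ=Q$,
\[
\|(P-Q)e_u\|^2=P_{u,u}-2Q_{u,u}+\|Qe_u\|^2=P_{u,u}-\frac{(k+1)(d-k)}{d^2}\,.
\]
Summing over $u\in N(v)$ gives the identity. Summed over all $v$, its left-hand side equals $(k+1)\Tr P=(k+1)\operatorname{rank}B\le(k+1)|V|$, which gives the bound on the average.
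\end{proof}

For $W\subset V$, let $P_W$ be the orthogonal projection onto the span of the rows of $B_W$.

\begin{claim}\label{clm:rows}
If $|W|\le d$, then $P_W$ has rank $|W|$ and
\[
P\succeq P_W\succeq\frac{B_W^TB_W}{d+|W|}\,.
\]
\end{claim}

\begin{proof}
The matrix $B_WB_W^T$ has $d$ on the diagonal and entries in $\{0,\pm1\}$ elsewhere, so its eigenvalues are within $|W|-1$ of $d$. In particular they lie in $[1,d+|W|]$. They are also the non-zero eigenvalues of $B_W^TB_W$, whose range is that of $P_W$. This range is contained in the range of $P$.
\end{proof}

\subsection{Inclusion}

In this subsection and the next, fix a non-empty $I\subset V$ with $|I|\le d$, and put
\[
N=N(I)\,,\qquad X=P\res N\,,\qquad\Pi=P_I\res N\,,\qquad K=X-\Pi\,.
\]
The rows of $B_I$ are supported on $N$ and are fixed by $P$. Hence $\Pi$ is the orthogonal projection of $\R^N$ onto their span, it has rank $|I|$, and $X\Pi=\Pi X=\Pi$. Since $0\preceq X\preceq\id$, it follows that
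\begin{equation}\label{eq:K}
K=(\id-\Pi)X(\id-\Pi)\,,\qquad\Pi K=K\Pi=0\,,\qquad0\preceq K\preceq\id\,.
\end{equation}
Informally, $\Pi$ supplies the one neighbor in $\cT$ that each vertex of $I$ must have, and $K$ supplies the Poisson number of additional ones.

\begin{lemma}\label{lem:inclusion}
Let $I\subset W\subset V$ with $|W|\le d$, and let $S\subset N$. Then
\[
\P(\cT\cap N=S)\ge\frac{\det(\id-K)}{(d+|W|)^{|S|}}\sum_{\substack{I\subset M\subset W\\|M|=|S|}}\det(B_{M,S})^2\,.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:L} to $Y=zX$ with $0<z<1$. By \eqref{eq:K}, the first factor is
\[
\det(\id-zX)=\det(\id-z\Pi)\det(\id-zK)=(1-z)^{|I|}\det(\id-zK)\,.
\]
For the second factor, $X^j=\Pi+K^j\succeq\Pi$ for all $j\ge1$, so
\[
L=\sum_{j\ge1}z^jX^j\succeq zX+\frac{z^2}{1-z}\,\Pi\,.
\]
Restrict this inequality to $S$, and use Claim~\ref{clm:rows} for $W$ and for $I$. With $D=d+|W|$, we get
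\[
L\res S\succeq\frac zD\Big(B_{W,S}^TB_{W,S}+\frac z{1-z}B_{I,S}^TB_{I,S}\Big)=\frac zD\,B_{W,S}^T\,\Lambda\,B_{W,S}\,,
\]
where $\Lambda$ is diagonal, with entries $(1-z)^{-1}$ on $I$ and $1$ on $W\setminus I$. By the Cauchy--Binet formula,
\[
\det(L\res S)\ge\Big(\frac zD\Big)^{|S|}\sum_{\substack{M\subset W\\|M|=|S|}}(1-z)^{-|M\cap I|}\det(B_{M,S})^2\,.
\]
Keep only the terms with $M\supset I$. When the two factors are multiplied, the powers of $1-z$ cancel, and
\[
f_S(zX)\ge\det(\id-zK)\Big(\frac zD\Big)^{|S|}\sum_{\substack{I\subset M\subset W\\|M|=|S|}}\det(B_{M,S})^2\,.
\]
Now let $z\to1$ and use \eqref{eq:exact}.
\end{proof}

\subsection{Exclusion}

\begin{lemma}\label{lem:exclusion}
We have
\[
\det(\id-K)\ge e^{-k|I|}\Big(1-3\eps(I)-\frac{2k^2|I|^2}d\Big)\,.
\]
\end{lemma}

\begin{proof}
By Claim~\ref{clm:degree},
\[
\Tr K=\sum_{u\in N}P_{u,u}-|I|\le k|I|+\eps(I)\,.
\]
The eigenvalues $\lambda_i$ of $K$ lie in $[0,1]$, where $1-\lambda\ge e^{-\lambda}(1-\lambda^2)$. Therefore
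\begin{equation}\label{eq:det}
\det(\id-K)\ge e^{-k|I|}\,e^{-\eps(I)}\prod_i(1-\lambda_i^2)\ge e^{-k|I|}\big(1-\eps(I)-\|K\|^2\big)\,.
\end{equation}

It remains to bound $\|K\|$. Write $Q\res N=\frac1d(B_{I,N}^TB_{I,N}+C)$, where $C=B_{V\setminus I,N}^TB_{V\setminus I,N}$. Since $B_{I,N}(\id-\Pi)=0$, the first identity in \eqref{eq:K} becomes
\[
K=(\id-\Pi)\Big((P-Q)\res N+\frac Cd\Big)(\id-\Pi)\,.
\]
By definition, $\|(P-Q)\res N\|^2\le\eps(I)$. A vertex of $N$ has at most $k$ neighbors outside $I$, and by $C_4$-freeness each of them has at most $|I|$ neighbors in $N$. So the entries of $C$ are at most $k$ in absolute value, and the absolute values in each row sum to at most $k|I|$. As $|N|\le d|I|$, this gives $\|C\|^2\le dk^2|I|^2$. Orthogonal projections do not increase the norm, hence $\|K\|^2\le2\eps(I)+2k^2|I|^2/d$. Substituting in \eqref{eq:det} finishes the proof.
\end{proof}

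\subsection{Proof of Theorem~\ref{thm:rate}}

Let $T_1,\dots,T_q$ be valid trees and let $F$ be their disjoint union. Define $V(F),U(F),I(F)$ as the corresponding unions, and $m(F),|\Aut(F)|,p(F)$ as the corresponding products. Then $m(F)$ counts the matchings of $F$ saturating $I(F)\cup U(F)$, and the formula for $p$ in \eqref{eq:p} holds for $F$. Put $t=|V(F)|$ and $s=|U(F)|\le t$. We will show that
\begin{equation}\label{eq:goal}
\mu(F):=\P\big(\cB_\cT(o_i,r)\cong T_i\text{ for all }i\big)\ge p(F)\Big(1-\frac{10k^2t^2}d\Big)\,.
\end{equation}
This suffices. Indeed, by Lemma~\ref{lem:law}, $p$ is the law of $q$ independent copies of $\cB_{\T_k}(\rho,r)$, so the total variation distance equals
\[
\sum_F\big(p(F)-\mu(F)\big)^+\le\frac{10k^2}d\sum_Fp(F)\,|V(F)|^2\le\frac{10k^2q^2\,\E Z_r^2}d\,,
\]
the sums being over $q$-tuples of isomorphism classes of valid trees. In proving \eqref{eq:goal} we may assume that $t\le d$, since otherwise its right-hand side is not positive.

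\medskip
A {\bf placement} is a map $\phi$ from the vertices of $F$ to those of $G$, built as follows. First send the roots to arbitrary vertices of $V$. Then treat the vertices $u\in U(F)$ one at a time, in order of height. If $v$ is the parent of $u$, choose $\phi(u)\in N(\phi(v))$, and send the children of $u$ bijectively to the other $k$ neighbors of $\phi(u)$. There are $|V|^q(d\,k!)^s$ placements.

Suppose that $\phi$ is a uniformly random placement, and that $w\in V(F)$ is not a root. Given the steps before the one that places $w$, the vertex $\phi(w)$ is uniform among the $kd$ vertices at distance two from the image of the grandparent of $w$. This has two consequences.
\begin{enumerate}
\item[(a)] Each $\phi(w)$ with $w\in V(F)$ is uniform in $V$, because it is reached from a uniform vertex by a simple random walk on a $kd$-regular graph with vertex set $V$.
\item[(b)] The map $\phi$ is injective with probability at least $1-t^2/(2d)$. Indeed, siblings in $V(F)$ have distinct images, and any other two vertices of $V(F)$ collide with probability at most $1/d$ (for two roots, note that $|V|>d$). Injectivity on $V(F)$ implies injectivity on $U(F)$, since a vertex of $U(F)$ is determined by its $k+1\ge2$ neighbors.
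\end{enumerate}

Now fix an injective placement $\phi$, set $I=\phi(I(F))$, $W=\phi(V(F))$ and $S=\phi(U(F))$, and consider the event
\[
A_\phi=\{\cT\cap N(I)=S\}\,.
\]
The matrix $B_{W,S}$ is a signed adjacency matrix of $F$. A forest has at most one perfect matching, so for $M\subset W$ of size $s$, the number $\det(B_{M,S})^2$ is $1$ if $M$ can be matched with $S$, and $0$ otherwise. The sum in Lemma~\ref{lem:inclusion} is therefore $m(F)$. Together with Lemma~\ref{lem:exclusion}, this yields
\begin{equation}\label{eq:one}
\P(A_\phi)\ge\frac{e^{-k|I(F)|}\,m(F)}{(d+t)^s}\Big(1-3\sum_{w\in I(F)}\eps(\phi(w))-\frac{2k^2t^2}d\Big)\,.
\end{equation}

On $A_\phi$, for every vertex $x$ of height less than $r$, the neighbors of $\phi(x)$ in $G[\cT]$ are exactly the images of the neighbors of $x$. Hence $\phi$ maps each $T_i$ isomorphically onto the ball of radius $r$ around the image of its root. So, given $\cT$ and the images of the roots, $A_\phi$ holds for at most $|\Aut(F)|$ injective placements, and for none unless the $q$ balls are isomorphic to $T_1,\dots,T_q$. Writing $\E_\phi$ for the average over all placements, we obtain
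\[
\mu(F)\ge\frac1{|V|^q\,|\Aut(F)|}\sum_{\phi\text{ injective}}\P(A_\phi)=\frac{(d\,k!)^s}{|\Aut(F)|}\,\E_\phi\big[\mathbf 1_{\{\phi\text{ injective}\}}\P(A_\phi)\big]\,.
\]
By (a) and Claim~\ref{clm:degree}, $\E_\phi\,\eps(\phi(w))\le k(k+1)/d$ for each $w\in I(F)$. Inserting \eqref{eq:one} and using (b) gives
\[
\mu(F)\ge p(F)\Big(1+\frac td\Big)^{-s}\Big(1-\frac{t^2}{2d}-\frac{3tk(k+1)}d-\frac{2k^2t^2}d\Big)\,.
\]
The last factor is at least $1-9k^2t^2/d$, and $1-t^2/d\le(1+t/d)^{-s}\le1$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

A ball determines the smaller balls around its root, so it is enough to consider even $r\ge2$. Theorem~\ref{thm:rate} with $q=1$ gives the convergence in distribution. For the second assertion, let $y_n$ be the fraction of vertices $v\in V_n$ with $\cB_{\cT_n}(v,r)\cong T$, and let $y=\P(\cB_{\T_k}(\rho,r)\cong T)$. The moment $\E y_n^q$ is the probability that the balls around $q$ independent uniform roots are all isomorphic to $T$. Theorem~\ref{thm:rate} with $q=1,2$ thus gives $\E y_n=y+O(1/d)$ and $\E y_n^2=y^2+O(1/d)$. Hence $\E(y_n-y)^2=O(1/d)\to0$. \qed

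\end{document}
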